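\documentclass[aps,prd,onecolumn,eqsecnum]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\Rp}{\operatorname{Re}}
\newcommand{\Ip}{\operatorname{Im}}
\newcommand{\om}{\langle\omega\rangle}
\newcommand{\Sr}{\mathcal S}
\newcommand{\Cc}{\mathcal C}
\newcommand{\vel}{\mathsf v}

\begin{document}

\title{The late-time tail of gravitational waves from massive scalar field accretion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the late-time behavior of the gravitational wave emitted when a scalar field of mass $\mu$ falls into a Schwarzschild black hole of mass $M$. The scalar is a test field with finitely many multipoles, and its stress tensor drives the Teukolsky equation. We prove that, up to an error $O(u^{-2+\epsilon})$, the wave at null infinity is a fixed quadratic form in the amplitude of the scalar field on the horizon. Every multipole of $r\Psi_4$ then has a tail $u^{-5/3}$, which oscillates at frequency $2\mu$ with an explicit phase modulation. We show that this tail is nonzero for generic data whenever $M\mu$ lies outside a discrete set. At a finite radius the same power holds, with an additional tidal term. The exponents $-2.5$ and $-1.5$ obtained earlier from numerical fits are therefore not the asymptotic ones.
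\end{abstract}
\maketitle

\section{Introduction}

Light scalar fields occur in many astrophysical models, including those in which dark matter forms a halo around a black hole. Such a field interacts so weakly with ordinary matter that gravitational radiation may be the only sign of its accretion. One would like to know which part of that radiation identifies its source. The ringdown frequencies belong to the black hole, which leaves the late-time tail as the natural candidate.

N\'u\~nez, Degollado and Moreno \cite{NDM} studied this question by integrating the Teukolsky equation with a scalar source. At $r=70M$ they fitted a tail $t^{-2.5}$ for a massive field. For a massless field they fitted $t^{-7}$, the vacuum rate of Price \cite{Price}. Degollado and Herdeiro \cite{DH} later fitted $t^{-1.5}$ for distant observers, and found no universal behavior closer to the hole. They also described oscillations of the tail, which had appeared in nonlinear evolutions \cite{OWC}. To our knowledge, the asymptotic law has not been derived.

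The scalar field itself is better understood. An intermediate decay $t^{-l-3/2}$ \cite{HP} gives way to the oscillating $t^{-5/6}$ tail of Koyama and Tomimatsu \cite{KT,BK}. Pasqualotto, Shlapentokh-Rothman and Van de Moortel \cite{PSV} proved this law for each multipole in bounded regions, and found that its profile is an infinite series. Bounds for the sum over all multipoles were obtained in \cite{SV}.

Tails driven by sources have been studied mostly for massless fields \cite{Hush,LSW}. Shao {\it et al.} \cite{Shao} evolved a self-interacting massive scalar at intermediate times, and left the asymptotic regime open. Ma, Wu and Zhang \cite{MWZ} found the late-time limit of the trace of the metric perturbation for small Einstein--Klein--Gordon solutions, which contain no black hole.

As we will show, the wave that reaches null infinity at a late retarded time $u$ is a convergent sum of terms
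\begin{equation}
u^{-5/3}\exp\Big\{\mp i\Big[2\mu u-\tfrac32\mu(2\pi M)^{2/3}\big(n^{2/3}+n'^{2/3}\big)u^{1/3}\Big]\Big\},
\qquad n,n'\ge1,
\end{equation}
plus a remainder $O(u^{-2+\epsilon})$. The exponent is twice that of the scalar field, as one might guess. There are two reasons why the local results of \cite{PSV} do not imply it. First, the source is not localized: it fills the interior of the light cone, and part of its energy never falls in. Second, the coefficient of the tail is an integral that vanishes in flat space, so one has to show that it survives around a black hole.

Our method is to write the wave as an integral over the frequencies of two scalar modes. The tail comes from the points where both frequencies equal $\mu$ or both equal $-\mu$. This is the annihilation channel known from boson clouds \cite{AD,YK,BCP}, fed here by marginally bound matter.

In Section \ref{sec:pert} we set up the perturbation equation and bound its Green function. Section \ref{sec:scalar} gives the properties of the scalar field that we need. In Section \ref{sec:resp} we derive the tail, at null infinity and at a finite radius. In Section \ref{sec:dep} we study its dependence on the scalar mass and on the data, and show that it does not vanish. Section \ref{sec:disc} discusses the results and their limits.

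\section{Perturbation equation}\label{sec:pert}

Let $t,r$ be Schwarzschild coordinates, and put
\begin{equation}
f=1-\frac{2M}r,\qquad x=r+2M\ln\Big(\frac r{2M}-1\Big),\qquad u=t-x,\qquad v=t+x .
\end{equation}
The operator $D=\partial_r-f^{-1}\partial_t$ is the radial derivative at fixed $v$. We use the tetrad of \cite{NDM}, whose ingoing null vector is $n=-D$. The function $\Phi=r\Psi_4$ obeys the Teukolsky equation \cite{Teuk,NDM}
\begin{equation}
\mathcal L\Phi\equiv\Big[r^2\Big(D+\frac4r\Big)\Big(2\partial_t+fD+\frac{4M}{r^2}\Big)-\frac{6M}r+\bar\eth\eth\Big]\Phi=g\,r^3T,\label{teuk}
\end{equation}
\begin{equation}
T=-\frac{\bar\eth^2T_{nn}}{2r^2}+\frac{\sqrt2}r\Big(D+\frac3r\Big)\bar\eth T_{n\bar m}-\Big(D^2+\frac6rD+\frac4{r^2}\Big)T_{\bar m\bar m}.
\end{equation}
The constant $g\neq0$ depends on conventions, and is $16\pi$ in \cite{NDM}. We fix a multipole $(L,m)$ of $\Phi$, with $L\ge2$, so that $\bar\eth\eth=-(L-1)(L+2)$.

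For a real scalar field $\chi$ we have $T_{nn}=(D\chi)^2$, $T_{n\bar m}=D\chi\,\bar\eth\chi/(\sqrt2r)$ and $T_{\bar m\bar m}=(\bar\eth\chi)^2/(2r^2)$. The Leibniz rule gives
\begin{equation}
r^2T=\bar\eth^2\chi\Big(D^2+\frac2rD\Big)\chi-(D\bar\eth\chi)^2+\frac{(\bar\eth\chi)^2}{r^2}.\label{source}
\end{equation}

We assume throughout that $\Box\chi=\mu^2\chi$ with $\mu>0$, and that
\begin{equation}
\chi=\frac1r\sum_j\psi_j(t,x)\,Y_j
\end{equation}
is a finite sum over real spherical harmonics, of degrees $l_j\le l_{\max}$. The data for $\chi$ and $\Phi$ at $t=0$ are smooth and compactly supported in $r>2M$.

Since $fD=\partial_x-\partial_t$, the $(L,m)$ component of $gf^2r^4T$ has the form
\begin{equation}
\Sr=\sum_{ij}\Sr_{ij}[\psi_i,\psi_j],\qquad \Sr_{ij}[\psi,\tilde\psi]=\Sr_{ji}[\tilde\psi,\psi].
\end{equation}
Each $\Sr_{ij}$ is bilinear, contains at most two derivatives $\partial_t,\partial_x$, and has coefficients polynomial in $1/r$.

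We multiply $\chi$ and $\Phi$ by a smooth step that rises from $0$ at $t=-1$ to $1$ at $t=0$. This replaces the data by smooth sources of compact support. We write $\hat\Phi=\int e^{i\omega t}\Phi\,dt$ for $\Ip\omega>0$, and $\om=1+|\omega|$. The letters $C$ and $\theta$ denote large and small positive constants. They may depend on $M$, $\mu$, the multipoles and the data.

After multiplication by $(r-2M)^2$, the radial operator is symmetric, with principal part $\partial_r\,r(r-2M)^3\partial_r$. Let $\Phi_{\rm in}\propto e^{-i\omega x}$ at the horizon, and let $\Phi_{\rm up}\sim e^{i\omega x}$ at infinity. At large $r$,
\begin{equation}
\Phi_{\rm in}\sim B\,r^{-4}e^{-i\omega x}+B'e^{i\omega x},
\end{equation}
and the weighted Wronskian of the two solutions is $2i\omega B$. The retarded solution at a point $x_0$ is then
\begin{equation}
\hat\Phi(\omega,x_0)=\int K_0\,\hat\Sr\,dx,\qquad K_0(\omega,x)=\frac{rf}{2i\omega B}\,\Phi_{\rm in}(x_<)\,\Phi_{\rm up}(x_>),\label{K0}
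\end{equation}
where $x_<$ and $x_>$ are the smaller and the larger of $x,x_0$.

The radiation field $Z(u)$ is the limit of $\Phi$ as $r\to\infty$ at fixed $u$. The bounds of Section \ref{sec:scalar} give $|\hat\Sr|\le Ce^{-x\Ip\omega}$ for $x\ge0$. Hence the range $x>x_0$ drops out in the limit, and
\begin{equation}
\hat Z(\omega)=\int K\,\hat\Sr\,dx,\qquad K(\omega,x)=\frac{rf\,\Phi_{\rm in}}{2i\omega B}.\label{K}
\end{equation}

We need three bounds on $K$. It is holomorphic for $-\theta\min(|\Rp\omega|,1)<\Ip\omega<\theta$, and there
\begin{align}
|K|&\le C\om^C|\omega|^2f^{1/2}, & x&\le0,\label{K1}\\
|K|&\le C\om^C|\omega|^2\Big[(1+|\omega|r)\,e^{-x\Ip\omega}+(1+|\omega|r)^{-3}e^{x\Ip\omega}\Big], & x&\ge0.\label{K2}
\end{align}
If in addition $|\Ip\omega|\le\theta|\Rp\omega|$, then in a complex half-plane $\Rp r\ge R_0$,
\begin{equation}
K=K_++K_-,\qquad |K_\pm|\le C\big(|\omega|+|\omega|^{-1}+|r|\big)^C\,|e^{\pm i\omega x}|.\label{K3}
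\end{equation}

These follow from the standard analysis of the Regge--Wheeler equation. Let $X$ be its solution that equals $e^{-i\omega x}$ at the horizon, and let $A$ be its incoming amplitude at infinity. Chandrasekhar's transformation \cite{Chandra,Poisson} gives
\begin{equation}
\Phi_{\rm in}=\frac{D^2(rX)}r,\qquad B=-\frac{(L-1)L(L+1)(L+2)-12iM\omega}{4\omega^2}\,A .
\end{equation}
Positivity of the potential and conservation of flux exclude zeros of $A$ with $\Ip\omega\ge0$, $\omega\ne0$. The Volterra equations at the two ends converge uniformly for $|\omega|\ge\theta$, and give $A\to1$ as $|\omega|\to\infty$. This proves the bounds away from $\omega=0$, with $K_\pm$ the outgoing and incoming parts of $K$.

For small $\omega$, normalize $\Phi_{\rm in}$ to tend to the positive static solution $rP_L''(r/M-1)$. The Volterra series about the static solutions, in ingoing coordinates, has an $n$th term of relative size $(C|\omega|r)^n$. In particular $|e^{i\omega x}\Phi_{\rm in}|\le Cr^{L-1}$ for $|\omega|r\le1$. In the variable $\xi=i\omega r/2$, the function $\omega^{L-1}\Phi_{\rm in}$ tends, as $M\omega\to0$, to a nonzero multiple of the regular flat solution
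\begin{equation}
\Phi_{\rm fl}=\xi^{L-1}e^{-2\xi}\,{}_1F_1(L+3;2L+2;4\xi).\label{flat}
\end{equation}
The incoming part of this solution is
\begin{equation}
\frac{(2L+1)!}{(L-2)!}\,(-4)^{-L-3}\,\xi^{-4}e^{-2\xi}.\label{flatin}
\end{equation}
The solutions normalized at infinity also converge to the flat ones, uniformly for $|\omega r|\ge1$. Therefore $|B|\asymp|\omega|^{-L-3}$ and $|B'|\le C|\omega|^{1-L}$. Inserting this in (\ref{K}) gives (\ref{K1})--(\ref{K3}).

The compactly supported source that replaces the data of $\Phi$ can now be dismissed. Its contribution to $\hat Z$ is holomorphic in the same domain, decreases rapidly at large $\omega$, and is $O(\omega^2)$ at the origin. Bending the contour into the lower half-plane shows that it contributes $O(u^{-3})$ to $Z$.

\section{Scalar field}\label{sec:scalar}

\subsection{Energy bounds}

We drop the label $j$. Each mode obeys
\begin{equation}
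(\partial_t^2-\partial_x^2+V)\psi=F,\qquad V=f\Big(\mu^2+\frac{l(l+1)}{r^2}+\frac{2M}{r^3}\Big),
\end{equation}
where $F$ is smooth with compact support. The field vanishes for $|x|>t+C$. The energies of $\psi$ and of its time derivatives are conserved for $t\ge0$, and $V\ge\mu^2f$. It follows that $\psi$ and all its derivatives are bounded in $L^2$ and in $L^\infty$ on $x\ge0$, and grow at most like $|x|^{1/2}$ as $x\to-\infty$. In particular,
\begin{equation}
\int f^{1/2}|\Sr(t,x)|\,dx\le C.\label{energy}
\end{equation}
Let $y=\hat\psi$. On a line $\Ip\omega=\eta\le1$ we also obtain, for all $n$ and $N$,
\begin{equation}
|\partial_x^ny|\le C_{n,N}\,\eta^{-1}\om^{-N}\big(1+\max(-x,0)\big)^{1/2}e^{-\eta|x|}.\label{crude}
\end{equation}

Let $y^H(\omega,x)$ be the homogeneous solution that behaves as $e^{-i\omega x}$ at the horizon. Then
\begin{equation}
y=\hat h(\omega)\,y^H+y^{\rm reg},\label{split}
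\end{equation}
where $h(v)$ is the value of $\psi$ on the horizon, and $y^{\rm reg}$ vanishes to the left of the support of $F$. Both $y^H$ and $y^{\rm reg}$ are holomorphic for $|\Ip\omega|<1/(4M)$. We measure the distance to the thresholds $\omega=\pm\mu$ by
\begin{equation}
d=|\Rp\omega|-\mu .
\end{equation}
Since $\psi$ is real, negative frequencies follow from positive ones by conjugation.

Let $|d|$ and $\eta>0$ be small. Multiply the radial equation by $\bar y$, integrate, and take the imaginary part. This gives $\eta\|y\|^2\le C(1+|\hat h|)$. The horizon end of the integral alone gives $\eta\|y\|^2\ge\theta|\hat h|^2$. Hence
\begin{equation}
|\hat h|\le C,\qquad \|y\|^2\le C/\eta.\label{hbound}
\end{equation}

Modes near a threshold move slowly, and we will need this quantitatively. Let $|d|\le2\lambda$ with $\eta\le\lambda\ll1$, and put $\mathcal N(x)=\int_x^\infty|y|^2$. For $x\ge1/\lambda$ we have
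\begin{equation}
\Ip(\bar yy')=\Ip(\omega^2)\,\mathcal N,\qquad |y''|\le C\lambda|y| .
\end{equation}
On an interval of length $\ell=\lambda^{-1/2}$, the second relation implies $\|y'\|\le C\lambda^{1/2}\|y\|$. Integrating the first relation over that interval gives
$\eta\,\mathcal N(x+\ell)\le C\lambda\,[\mathcal N(x)-\mathcal N(x+\ell)]$. By iteration,
\begin{equation}
\mathcal N(x)\le\frac C\eta\exp\Big[-\theta\,\frac{\eta\,(x-1/\lambda)}{\sqrt\lambda}\Big],\qquad x\ge1/\lambda.\label{slow}
\end{equation}

\subsection{Radial solutions}

Put $s=r-2M$, $k^2=\omega^2-\mu^2$ and $b=M(\mu^2+2k^2)$. For a homogeneous solution $y$, the function $\phi=\sqrt f\,y$ obeys
\begin{equation}
\frac{d^2\phi}{ds^2}+(p^2+q)\phi=0,\qquad p^2=k^2+\frac{2b}s,\qquad q=\frac{4M^2\omega^2}{s^2}+\frac{M^2}{r^2s^2}-\frac{l(l+1)}{rs}.\label{ode}
\end{equation}
For bounded $\omega$, Gronwall's inequality shows that any solution grows, along a path in $\Rp r\ge R$, at an exponential rate of at most
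\begin{equation}
C\big(|k|+R^{-1/2}\big).\label{gron}
\end{equation}

We construct the outgoing solution by the Liouville--Green method \cite{Olver}. Write $w=p^{-1/2}e^{i\Theta}G$, with $\Theta=\int_0^sp\,ds$. Then
\begin{equation}
G(s)=1+\int_s^\infty\frac{1-e^{2i[\Theta(s')-\Theta(s)]}}{2i}\,\frac Up\,G\,ds',\qquad
U=q+p^{1/2}(p^{-1/2})''=O\big(\om^2s^{-2}\big).\label{volt}
\end{equation}
For $\Rp\omega>0$ we use this equation in two settings:
\begin{itemize}
\item[(i)] $k$ is small, $-9\pi/8<\arg k^2<\pi/8$, and the path is the ray $\arg s=3\pi/4$, with $|s|\ge R_0$;
\item[(ii)] $d>0$, $|\Ip\omega|\le\theta\min(d,1)$, and the paths are upward vertical lines in $\Rp s\ge R_0\om$.
\end{itemize}
In both settings $|p|^2\asymp|k|^2+|b/s|$, the function $\Ip\Theta$ increases at a rate comparable to $|p|$, and $\int|U/p|$ is small when $R_0$ is large. The iteration therefore converges, $|G-1|\le1/2$, and $w$ is holomorphic in $\omega$. The two constructions agree where both apply, because they give recessive solutions with the same normalization. We continue $w$ to the real $s$ axis through the upper half-plane.

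In setting (i), differentiate (\ref{volt}) with respect to $k^2$. The derivative of $U/p$ is $O(|s|^{-2}|p|^{-3})$. The derivative of the exponential is $O(|p(s')|^{-2})$, because $\int_s^{s'}|p|^{-1}\le C|p(s')|^{-2}\Ip[\Theta(s')-\Theta(s)]$. Moreover $\int|s|^{-2}|p|^{-3}|ds|=O(1/|k|)$. On compact sets of $s$ we conclude that
\begin{equation}
w=w_0+O(|k|),\qquad w_0\sim(2b/s)^{-1/4}e^{2i\sqrt{2bs}}\quad(s\to\infty),\label{w0}
\end{equation}
where $w_0$ is the solution at $k=0$. By Cauchy's estimate, the remainder may be differentiated in $k^2$ at the cost of a factor $|k|^{-2}$ each time.

Below the threshold, take $k^2=\kappa^2e^{-i\pi}$ and $\nu=b/\kappa$. The integral of $p$ from $0$ to the turning point $2b/\kappa^2$ equals $\pi\nu$. Along the ray, therefore,
\begin{equation}
w\sim(\text{positive constant})\times e^{i\pi(\nu+1/4)}\,s^{-\nu}e^{\kappa s}.
\end{equation}
The decaying solution $\phi_\infty\sim s^\nu e^{-\kappa s}$ is real on the real axis, and keeps this asymptotic form for $|\arg s|<3\pi/2$ (\cite{Olver}, Chapter 7). Evaluating the Wronskian $W(\phi_\infty,w)$ at infinity on the ray shows that it is a real multiple of $e^{i\pi(\nu+1/4)}$. This gives the exact relation
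\begin{equation}
\phi_\infty\propto w-ie^{2\pi i\nu}\,\bar w.\label{decaying}
\end{equation}
Here $\bar w$ is continued analytically from real $\omega$.

Write $\sqrt f\,y^H=\alpha\bar w+\beta w$, and let $\alpha_l,\beta_l$ be the values of $\alpha,\beta$ at $\omega=\mu$. Since $W(w_0,\bar w_0)=-2i$, conservation of flux gives $|\alpha_l|^2-|\beta_l|^2=\mu$. The number
\begin{equation}
\sigma_l=-i\beta_l/\alpha_l
\end{equation}
thus satisfies $|\sigma_l|<1$.

Variation of parameters gives $\hat h=\int f^{-1/2}\phi\,\hat F\,dx\,/\,W(\phi,\sqrt f\,y^H)$. Here $\phi=w$ above the threshold and $\phi=\phi_\infty$ below it. Let $\hat h_+$ denote this expression with $\phi=w$, throughout the sector (i). Above the threshold $\hat h=\hat h_+$. Below it, (\ref{decaying}) yields
\begin{equation}
\hat h=\hat h_++\Big[\frac{I}{2\alpha_l^2}+O(\kappa)\Big]\frac{e^{2\pi i\nu}}{1-[\sigma_l+O(\kappa)]\,e^{2\pi i\nu}},\label{hhat}
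\end{equation}
where the data enter through
\begin{equation}
I=\int y^H(\mu,x)\hat F(\mu,x)\,dx=\int y^H(\mu,x)\,(\partial_t\psi-i\mu\psi)\big|_{t=0}\,dx.\label{I}
\end{equation}

\subsection{Continuation away from the thresholds}

{\it Bound frequencies.} If $d<0$, then $y$ continues holomorphically to $|\Ip\omega|\le\theta|d|^{3/2}$, with $\hat h$ bounded. For $x\ge0$,
\begin{equation}
|y|+|y'|\le C|d|^{-C}\exp\big[-\theta|d|^{1/2}\max(x-C/|d|,\,0)\big].\label{bound}
\end{equation}

For small $|d|$, the continuation follows from (\ref{hhat}), because $|\Ip\nu|\le C\theta$ in this region. For the remaining $d<0$ it follows by compactness, because $y^H$ is never the decaying solution at a real frequency. Indeed, $y^H$ carries flux when $\omega\neq0$, and $V>0$ settles the case $\omega=0$.

To prove (\ref{bound}), let $Q=\Rp(\omega^2)-V$. This function decreases for large $x$. For small $|d|$ it vanishes there at a point $x_t\asymp1/|d|$. Between a fixed large $x$ and $x_t$, the quantity $\mathcal E=|y'|^2+Q|y|^2$ obeys $\mathcal E'\le|\Ip\omega^2|\,Q^{-1/2}\mathcal E$. Since $\int Q^{-1/2}dx\le C|d|^{-3/2}$, it stays bounded, and so $|y|\le Cx$. Beyond $x_t$ we have $(|y|^2)''\ge-2Q|y|^2$. The decaying solution therefore decreases there, and does so exponentially beyond $2x_t$.

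{\it Outgoing frequencies.} If $d>0$ and $\Rp\omega>0$, then $y$ continues holomorphically to $|\Ip\omega|\le\theta\min(d,d^{-C})$. It is bounded by $C\om^Ce^{|x\Ip\omega|}$ for real $s\le R_0\om$, and
\begin{equation}
|y|+|y'|\le C\om^C|p|^{-1/2}|e^{i\Theta}|,\qquad\Rp s\ge R_0\om.\label{out}
\end{equation}

To see this, note that beyond the support of $F$ we have
\[
\sqrt f\,y=w\int y^H\hat F\,dx\Big/W(w,\sqrt f\,y^H).
\]
At real frequencies, conservation of flux gives $|W|\ge2\sqrt\omega$. On $s\le R_0\om$, the Volterra equation about $e^{\pm i\omega x}$ has a kernel of bounded integral, $\int V/|\omega|\le C$. Thus $y^H$, $w$ and $W$ are polynomially bounded in $\omega$. By Cauchy's estimate, and by (\ref{w0}) near the threshold, $|W|$ stays bounded below in the stated region. Because $\hat F$ decreases rapidly, so does $\hat h$.

\subsection{The field on the horizon}

We define the complex amplitude of each mode on the horizon by
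\begin{equation}
a_j(v)=\frac12\Big(h_j+\frac i\mu\frac{dh_j}{dv}\Big)=\frac1{2\pi}\int\frac{\mu+\omega}{2\mu}\,\hat h_j\,e^{-i\omega v}\,d\omega.\label{a}
\end{equation}
By (\ref{hbound}) the contour may be put on the real axis. Away from $\pm\mu$ the integrand is smooth and decreases rapidly, together with its derivatives. The term $\hat h_+$ equals a constant plus $O(|k|)$ in a sector that covers the lower half-plane near $\mu$, so it contributes $O(v^{-3/2})$.

In the other term of (\ref{hhat}), put $\omega=\mu-E$ and expand the denominator. We have $\nu=M\mu^{3/2}(2E)^{-1/2}+O(E^{1/2})$. The $n$th term of the series therefore has the phase $Ev+\sqrt2\,\pi nM\mu^{3/2}E^{-1/2}$. This phase is stationary only at
\begin{equation}
E_n=\frac\mu2\Big(\frac{2\pi nM}v\Big)^{2/3},
\end{equation}
where its value is $3E_nv$ and its second derivative is $3v/(2E_n)$.

After rescaling $E$ by $E_n$, the large parameter is $E_nv\ge\theta v^{1/3}$. The amplitude differs from its threshold value by $O(E^{1/2})$. The stationary phase formula then has an error smaller than its leading order by $v^{-1/3}$, with constants that grow polynomially in $n$. These errors are summable because $|\sigma_l|<1$. The threshold $-\mu$ contributes $O(v^{-3/2})$, since the factor $\mu+\omega$ vanishes there. We obtain
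\begin{equation}
a_j(v)=A_j\,v^{-5/6}e^{-i\mu v}\mathcal F_{l_j}(v)+O(v^{-7/6}),\qquad
A_j=e^{i\pi/4}\sqrt{\frac\mu{24\pi}}\,(2\pi M)^{1/3}\frac{I_j}{\alpha_{l_j}^2},\label{tail}
\end{equation}
\begin{equation}
\mathcal F_l(v)=\sum_{n=1}^\infty n^{1/3}\sigma_l^{\,n-1}\exp\Big[\frac{3i}2\mu(2\pi nM)^{2/3}v^{1/3}\Big].
\end{equation}
This is the scalar tail of \cite{KT,PSV}. We have rederived it because we need its normalization and a remainder smaller than the $O(v^{-1+\epsilon})$ of \cite{PSV}.

\section{Gravitational response at late times}\label{sec:resp}

We first define the coefficients of the tail. With both scalar modes taken at frequency $\pm\mu$, let
\begin{equation}
\Cc^\pm_{ij}=\int K(\pm2\mu,x)\,\Sr_{ij}\big[y_i^H,y_j^H\big]\,dx.\label{C}
\end{equation}
The contour is real up to a large radius $R$. From there, each of the two parts $K_\pm$ is integrated along the vertical half-line in the $r$ plane on which it decays. By (\ref{gron}) the integral converges and does not depend on $R$.

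We define $\Cc^\pm_{ij}(r_0)$ in the same way, with $K_0$ in place of $K$. We also define
\begin{equation}
\Cc^0_{ij}(r_0)=\int K_0(0,x)\,\Sr_{ij}\big[y_i^H(\mu),y_j^H(-\mu)\big]\,dx .
\end{equation}
None of these numbers depends on the initial data.

\begin{theorem}\label{th1}
For every $\epsilon>0$, each multipole of the radiation field satisfies, as $u\to\infty$,
\begin{equation}
Z(u)=\sum_{ij}\Big[\Cc^+_{ij}\,a_i(u)a_j(u)+\Cc^-_{ij}\,\bar a_i(u)\bar a_j(u)\Big]+O(u^{-2+\epsilon}).\label{main}
\end{equation}
Consequently, by (\ref{tail}),
\begin{equation}
Z(u)=u^{-5/3}\sum_{ij}\Big[\Cc^+_{ij}A_iA_j\mathcal F_{l_i}\mathcal F_{l_j}e^{-2i\mu u}+\Cc^-_{ij}\bar A_i\bar A_j\bar{\mathcal F}_{l_i}\bar{\mathcal F}_{l_j}e^{2i\mu u}\Big]+O(u^{-2+\epsilon}).\label{main2}
\end{equation}
\end{theorem}

\begin{theorem}\label{th2}
At a fixed radius $r_0>2M$, with the amplitudes $a_j$ evaluated at $t$,
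\begin{equation}
\Phi(t,r_0)=\sum_{ij}\Big[\Cc^+_{ij}(r_0)\,a_ia_j+\Cc^-_{ij}(r_0)\,\bar a_i\bar a_j+2\,\Cc^0_{ij}(r_0)\,a_i\bar a_j\Big]+O(t^{-2+\epsilon}).\label{finite}
\end{equation}
In particular, $\Phi(t,r_0)=O(t^{-5/3})$.
\end{theorem}

It suffices to prove these statements with $C\epsilon$ in place of $\epsilon$, for small $\epsilon$. We introduce the scales
\begin{equation}
\eta=u^{-1}\ \ll\ \delta=u^{-1+\epsilon/2}\ \ll\ \Omega=u^{-1+\epsilon}\ \ll\ \lambda=u^{-2/3+\epsilon}\ \ll\ \Lambda=u^{\epsilon/10}.
\end{equation}
A quantity is called {\it tame} if it is bounded by a fixed power of $u$. It is called {\it negligible} if it is $O(u^{-N})$ for every $N$.

By (\ref{K}) and the convolution theorem, $Z$ is a finite sum of integrals
\begin{equation}
\frac1{(2\pi)^2}\iint e^{-i\omega u}\mathcal M\,d\omega_1d\omega_2,\qquad
\mathcal M=\int K(\omega,x)\,\Sr_{ij}[y_1,y_2]\,dx.\label{double}
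\end{equation}
Here $\omega=\omega_1+\omega_2$, $y_1=y_i(\omega_1)$ and $y_2=y_j(\omega_2)$. Both frequencies run along the line of imaginary part $\eta$, so that $|e^{-i\omega u}|=e^2$. The integrals converge absolutely, by (\ref{K1}), (\ref{K2}) and (\ref{crude}).

Let $\zeta$ be a smooth even function that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. We first separate the very low frequencies with the factor $\zeta(\Rp\omega/\Omega)$. From what remains we separate the four corners $(\omega_1,\omega_2)\approx(\pm\mu,\pm\mu)$ with the factor $\zeta(d_1/\lambda)\zeta(d_2/\lambda)$.

\subsection{Very low frequencies}\label{sec:low}

The cutoff here depends only on $\omega$, so we may return to (\ref{K}) and use $|\hat\Sr|\le\int e^{-2\eta t}|\Sr|\,dt$. For $x\ge0$, the bound (\ref{K2}) gives
\begin{equation}
|K|\le C\Omega^2\big[\Omega u+(1+\eta r)^{-3}e^{2\eta x}\big].
\end{equation}
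On the support of the source, $x\le t+C$. The last term in the bracket is then at most $C(1+\eta t)^{-3}e^{2\eta t}$. Using (\ref{K1}) and (\ref{energy}), we bound the whole contribution by
\begin{equation}
C\Omega^3\int_{-1}^\infty\big[\Omega u\,e^{-2\eta t}+(1+\eta|t|)^{-3}\big]dt\le C\Omega^4u^2=Cu^{-2+4\epsilon}.
\end{equation}

\subsection{Frequencies away from the corners}\label{sec:away}

Now let $|\Rp\omega|\ge\Omega$ and $\max(|d_1|,|d_2|)\ge\lambda$. By (\ref{crude}), the region where some $|\omega_j|$ exceeds $\Lambda$ is negligible. We divide the rest into squares of side $\delta$, with a smooth partition of unity.

We claim that on each square $\mathcal M$ extends holomorphically, in one of its two variables, to a distance $\delta$, with a tame bound. Each integration by parts in that variable then gains a factor $(\delta u)^{-1}=u^{-\epsilon/2}$. Since the number of squares is tame, the claim implies that the whole region is negligible.

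Fix a small constant $\theta_0$. Suppose first that one of the modes, say the first, has $d_1\le-\theta_0\lambda$. Since $\delta\ll\lambda^{3/2}$, we may use (\ref{bound}). It confines the integrand to $x\le C/\lambda$, apart from an exponential tail whose rate is at least $\theta\lambda^{1/2}$. This rate dominates the growth $e^{C\delta x}$ of $K$, and the claim follows.

Otherwise, label the modes so that $d_1\ge d_2$. Then $d_1\ge\lambda$. We take $\Rp\omega_1>0$, the other sign being symmetric. Let $\vel$ be the velocity $k_1/\omega_1$ at the real center of the square, and put
\begin{equation}
R=\vel/\delta.\qquad\text{Then}\qquad \vel^2R\ge\theta u^{\epsilon},\qquad R\ge\theta u^{2/3}.\label{R}
\end{equation}
When $\omega_1$ moves a distance $\delta$, we have $|\Ip\Theta|\le C\delta R/\vel=C$ for real $r\le R$. The integral up to $R$ is therefore tame, by (\ref{out}) and (\ref{crude}).

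Beyond $R$ we split $K$ as in (\ref{K3}). The two integrands have the local wave numbers
\begin{equation}
\Pi_\pm=p_1+p_2\pm\omega/f,
\end{equation}
where $p_j$ is given the sign of $\Rp\omega_j$. By (\ref{R}), in the half-plane $\Rp r\ge R$ we have $p_j=k_j[1+O(u^{-\epsilon})]$ whenever $|k_j|\ge\theta\vel$. There are three cases.

\begin{enumerate}
\item Let $d_2\le\theta_0\min(d_1,\mu)$. We omit $p_2$ from $\Pi_\pm$ and bound $y_2$ by (\ref{gron}), which gives a growth rate of at most $C\sqrt{\theta_0}\,\vel$. For real frequencies, $\omega_1>k_1$ and $k_1-d_1\ge\frac13\min(k_1,\mu)$. Hence $|\Rp\Pi_\pm|\ge\theta\vel$, with $\theta$ independent of $\theta_0$. For small $\theta_0$ this exceeds the growth rate of $y_2$.

\item Let $d_2$ be larger, with $\Rp\omega_2>0$. Both modes obey (\ref{out}). Since $\omega_j-k_j\ge\theta/\Lambda$ for real frequencies, we have $|\Rp\Pi_\pm|\ge\theta/\Lambda$.

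\item Let $d_2$ be larger, with $\Rp\omega_2<0$. Then $p_1+p_2$ equals $\omega$ times the mean of $\partial p/\partial\omega'$ over the segment from $-\omega_2$ to $\omega_1$. On that segment $\partial p/\partial\omega'=(\omega'/k')[1+O(u^{-\epsilon})]$. For real $\omega'$ we have $1-k'/\omega'\ge\theta\Lambda^{-2}$, which is much larger than $u^{-\epsilon}$. Since $|\Ip\omega|\ll|\Rp\omega|$, it follows that $|\Rp\Pi_\pm|\ge\theta\Omega\Lambda^{-2}$.
\end{enumerate}

In each case $\Rp\Pi_\pm$ has a fixed sign. We turn the contour at $r=R$ onto the vertical half-line on which the integrand decays. This is allowed for the original frequencies, because there $\Ip(k_1+k_2\pm\omega)>0$. The decay rate on the half-line is at least an inverse power of $u$. The rotated integrals are therefore tame and holomorphic in $\omega_1$, which proves the claim.

\subsection{Corners of opposite sign}\label{sec:opp}

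These corners describe the slowly varying part of the stress tensor. Put $x_1=u^{1+\epsilon}\sqrt\lambda$, so that $\lambda x_1=u^{5\epsilon/2}$. By (\ref{slow}), the range $x\ge x_1$ is negligible.

For $x\le x_1$ it is not enough to take absolute values in (\ref{double}), and we return to the time domain. Define
\begin{equation}
\varphi(t,x)=\frac1{2\pi}\int\zeta\Big(\frac{\omega'\mp\mu}\lambda\Big)e^{-i\omega't}\,y(\omega'+i\eta,x)\,d\omega' .
\end{equation}
The function $e^{\eta t}\varphi$ solves the Klein--Gordon equation with a source $e^{\eta t}F_\lambda$. Here $F_\lambda$ has a fixed compact support in $x$, and $|F_\lambda|\le C\lambda(1+\lambda|t|)^{-2}$. On that support $|\varphi|+|\partial_t\varphi|\le C\lambda$, by (\ref{split}) and (\ref{hbound}).

Let $\mathcal E(t)$ be $e^{-2\eta t}$ times the energy of $e^{\eta t}\varphi$. It vanishes as $t\to-\infty$, and it obeys
\begin{equation}
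\frac{d\mathcal E}{dt}+2\eta\,\mathcal E\le C\lambda^2(1+\lambda|t|)^{-2}.
\end{equation}
Hence $\mathcal E\le C\lambda$. The frequencies of $\varphi$ lie near $\pm\mu$, so $\varphi$ and its time derivatives are convolutions of $(\partial_t+\eta)\varphi$ with kernels of bounded integral. Together with the field equation, this gives
\begin{equation}
\sup_t\|\partial^n\varphi(t,\cdot)\|^2\le C\lambda,\qquad n\le2.\label{phi}
\end{equation}

The contribution of the corner is the time convolution of $\Sr_{ij}[\varphi_1,\varphi_2]$ with a kernel $\check K$, integrated over $x\le x_1$. In $\Sr_{ij}$ the derivative $\partial_t$ is replaced by $\partial_t+\eta$. The kernel $\check K$ is the inverse Fourier transform of
\[
K(\omega'+2i\eta,x)\,\zeta(\omega'/4\lambda)\,[1-\zeta(\omega'/\Omega)].
\]
Apply Cauchy's estimate to (\ref{K1}) and (\ref{K2}) on discs of radius $\theta\min(|\omega|,1/x_1)$. This gives $|\partial_\omega^nK|\le C|\omega|^{2-n}(\lambda x_1)^{n+1}$ for $n\le2$. Two integrations by parts then yield
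\begin{equation}
|\check K(t,x)|\le C(\lambda x_1)^3\lambda^3(1+\lambda|t|)^{-2}.
\end{equation}
By (\ref{phi}), the contribution is at most $C(\lambda x_1)^3\lambda^3=O(u^{-2+11\epsilon})$.

\subsection{Corners of equal sign}\label{sec:equal}

Near $(\mu,\mu)$ we turn the contour at a large fixed radius, as in (\ref{C}), and then insert (\ref{split}). By (\ref{gron}), each of the resulting integrals converges for $\omega_1$ and $\omega_2$ in a fixed disc around $\mu$. Thus
\begin{equation}
\mathcal M=\hat h_i(\omega_1)\hat h_j(\omega_2)\,\Cc(\omega_1,\omega_2)+\hat h_i(\omega_1)\,\mathcal M_1+\hat h_j(\omega_2)\,\mathcal M_2+\mathcal M_3 .
\end{equation}
The functions $\Cc$, $\mathcal M_1$, $\mathcal M_2$ and $\mathcal M_3$ are holomorphic in both variables, and $\Cc(\mu,\mu)=\Cc^+_{ij}$.

Each of the last three terms is holomorphic in at least one variable. Integration by parts in that variable gains $(\lambda u)^{-1}$ at every step, so these terms are negligible. In the first term we replace $\Cc$ by $\Cc^+_{ij}$. By (\ref{hbound}), this costs $O(\lambda^3)$. What remains is $\Cc^+_{ij}\tilde a_i\tilde a_j$, where
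\begin{equation}
\tilde a_j=\frac1{2\pi}\int\zeta\Big(\frac{\Rp\omega-\mu}\lambda\Big)\hat h_j\,e^{-i\omega u}\,d\omega=O(\lambda).
\end{equation}

We compare this with (\ref{a}), taken on the line $\Ip\omega=\eta$. The part $|d|\ge\lambda$ of that integral is negligible, by (\ref{bound}), (\ref{out}) and integration by parts. Near $\mu$ the multiplier is $1+O(\lambda)$, and near $-\mu$ it is $O(\lambda)$. Hence $\tilde a_j=a_j(u)+O(\lambda^2)$, and the corner contributes
\[
\Cc^+_{ij}\,a_i(u)a_j(u)+O(\lambda^3).
\]
The corner $(-\mu,-\mu)$ gives the term with $\Cc^-_{ij}$ in the same way. Since $\lambda^3=u^{-2+3\epsilon}$, this completes the proof of Theorem \ref{th1}.

\subsection{Observer at a finite radius}

We keep the same scales, with $u$ replaced by $t$. The new feature is that $K_0$ does not vanish at $\omega=0$.

Let $\Psi=\Phi_{\rm up}/(2i\omega B)$. The Wronskian relation reads
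\begin{equation}
\frac d{dr}\frac\Psi{\Phi_{\rm in}}=\frac1{r(r-2M)^3\,\Phi_{\rm in}^2}.
\end{equation}
At $r=\theta/|\omega|$, the estimates of Section \ref{sec:pert} give $\Psi/\Phi_{\rm in}=O(|\omega|^{2L+1})$. We integrate inward from that point and insert the Volterra series of $\Phi_{\rm in}$. For $x\ge0$ and $|\omega|r\le\theta$ we find
\begin{equation}
K_0=K^{(0)}+\omega K^{(1)}+O(|\omega|^2r^{1-L}),\qquad K^{(0)}=O(r^{-L-1}),\qquad K^{(1)}=O(r^{-L}).\label{taylor}
\end{equation}
For $x\le0$ the same expansion holds with a factor $f^{1/2}$ in each bound. For small $\omega$ and $|\omega|r\ge\theta$ we have $|K_0|\le C|\omega|^{L+2}r\,e^{-x\Ip\omega}$. By (\ref{taylor}), the data of $\Phi$ again contribute $O(t^{-3})$.

Let $x_2=t^{2/3-\epsilon}$. Define $\mathcal K$ to be $K^{(0)}+\omega K^{(1)}$ for $x\le x_2$, and zero for $x>x_2$. At all the frequencies used above, $|\omega|\ge\eta$, and hence $x_2^{-3}\le t^{3\epsilon}|\omega|^2$. At those frequencies $K_0-\mathcal K$ therefore obeys (\ref{K1}) and (\ref{K2}) with an extra factor $t^{3\epsilon}$. It also obeys (\ref{K3}) beyond the radius (\ref{R}), which exceeds $x_2$. Sections \ref{sec:low}--\ref{sec:opp} thus apply to $K_0-\mathcal K$.

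The kernel $\mathcal K$ is a polynomial in $\omega$, so it needs no cutoff at low frequencies. Section \ref{sec:away} applies to it with only the real part of the contour present. In the corners of equal sign we add the two kernels again, and Section \ref{sec:equal} gives the first two terms of (\ref{finite}).

It remains to treat $\mathcal K$ in the corners of opposite sign. For $x\ge\lambda^{-2/3}$ we have $|K^{(0)}|+\lambda|K^{(1)}|\le C\lambda^2$. By (\ref{phi}), this range contributes $O(\lambda^3)$.

For $x\le\lambda^{-2/3}$ we insert (\ref{split}). The solutions at the threshold are $O(r^{1/4})$, by (\ref{w0}). The Volterra equation about them has a kernel of integral $O(\lambda r^{3/2})=O(1)$. For $|\omega\mp\mu|\le C\lambda$ and $x\ge0$, it follows that $y^H$ and $y^{\rm reg}$ are $O(r^{1/4})$, and that
\begin{equation}
y^H(\omega,x)-y^H(\pm\mu,x)=O(\lambda r^{7/4}).
\end{equation}
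The terms containing $y^{\rm reg}$ are negligible, as before. By (\ref{taylor}), the coefficient of $\hat h_i\hat h_j$ in the corner $(\mu,-\mu)$ equals $\Cc^0_{ij}(r_0)+O(\lambda|\ln\lambda|)$. The two corners together give $2\sum\Cc^0_{ij}(r_0)\,a_i\bar a_j+O(\lambda^3|\ln\lambda|)$. This proves Theorem \ref{th2}.

\section{Dependence on the mass and on the initial data}\label{sec:dep}

\subsection{Dependence on the mass of the scalar field}

We now show that the coefficients (\ref{C}) do not all vanish. At fixed $M$ they are analytic functions of $\mu>0$, since this is true of each factor and the integral converges locally uniformly. It is therefore enough to examine the limit $M\mu\to0$. As in the theory of boson clouds \cite{AD,YK}, the flat-space term cancels, and the curvature has to be kept to first order.

Let $\tau=\sin\vartheta\,e^{i\varphi}$, which satisfies $\bar\eth^2\tau=0$. We consider the cross term generated by
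\begin{equation}
\chi=e^{-i\mu t}\big(\chi_l\,\tau^l+\chi_{l'}\,\tau^{l'}\big),\qquad \chi_l\propto y^H_l(\mu,x)/r .
\end{equation}
Its angular dependence is $\tau^{L-2}(\bar\eth\tau)^2$. This is the harmonic of spin weight $-2$ with $m=L=l+l'$.

We hold $\mu$ fixed, let $M\to0$, and put $\xi=i\mu r$ and $\gamma=i\mu M$. With a suitable normalization,
\begin{equation}
\chi_l=\xi^l\Big[1+\gamma\Big(\frac\xi{l+1}-\frac l\xi\Big)+O(\gamma^2)\Big]\label{chi}
\end{equation}
at each fixed $r$. We also have $\chi_l=\xi^l[1+O(M/r)]$ on $3M\le r\le1/\mu$, together with the corresponding bounds on derivatives.

To justify these statements, write the radial equation in ingoing coordinates:
\begin{equation}
(r^2f\chi')'-l(l+1)\chi=2i\mu r(r\chi)'+\mu^2r^2\chi.\label{ingo}
\end{equation}
Volterra iteration about $P=P_l(r/M-1)$ gives $\chi=P[1+O(\mu r)]$ and $\chi'=P'+O(\mu P)$ on $2M\le r\le1/\mu$. In Schwarzschild time the same equation reads
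\[
[r^2fP^2(\chi_l/P)']'=-2M\mu^2rP\chi_l/f .
\]
Integrating from $3M$ shows first that $\chi_l/P$ is constant up to a relative error $O(M\mu)$. A second iteration shows that its logarithmic derivative is $-M\mu^2/(l+1)+O(M^2/r^2)$. This gives (\ref{chi}) for $r\le1/\mu$. For larger $|r|$ the equation is analytic in $M$, and (\ref{gron}) controls the remainder on the contour.

In units of $i\mu$, the operator $D$ acts on each mode as $\partial_\xi+1/f$. Write $\mathcal D=D^2+2D/\xi$. To first order in $\gamma$,
\begin{align}
\frac{D\chi_l}{\chi_l}&=1+\frac l\xi+\gamma\Big(\frac1{l+1}+\frac2\xi+\frac l{\xi^2}\Big),\\
\frac{\mathcal D\chi_l}{\chi_l}&=1+\frac{2(l+1)}\xi+\frac{l(l+1)}{\xi^2}+\gamma\Big(\frac2{l+1}+\frac6\xi+\frac{6l+2}{\xi^2}+\frac{2l^2}{\xi^3}\Big).
\end{align}
By (\ref{source}), the radial part of the cross term in $r^3T$ is $i\mu\Sigma$, where
\begin{equation}
\Sigma=\xi\Big[l(l-1)\chi_l\mathcal D\chi_{l'}+l'(l'-1)\chi_{l'}\mathcal D\chi_l-2ll'\Big(D\chi_lD\chi_{l'}-\frac{\chi_l\chi_{l'}}{\xi^2}\Big)\Big].
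\end{equation}
At order zero, $\Sigma=N(\xi^{L+1}+2\xi^L)$ with $N=L^2-L-4ll'$. At frequency $2\mu$, and to first order in $\gamma$, the operator (\ref{teuk}) acts as
\begin{equation}
\mathcal L\xi^n=(n-L+1)(n+L+2)\xi^n-8\xi^{n+1}-4\xi^{n+2}+\gamma\big[2(1-n^2)\xi^{n-1}+8\xi^n-8\xi^{n+1}\big].\label{Lxi}
\end{equation}

The source of order zero is thus the image of $-N\xi^{L-1}/4$. We may subtract the exact image of this function from $\Sigma$ without changing (\ref{C}), because the boundary terms vanish at the horizon and at the ends of the contour. The result is
\begin{equation}
\Sigma+\frac N4\mathcal L\xi^{L-1}=\gamma\sum_{n=-2}^2e_n\,\xi^{L+n}+O(\gamma^2).\label{rest}
\end{equation}
In terms of $\rho_1=\frac1{l+1}+\frac1{l'+1}$ and $\rho_2=\frac{l^2}{l'+1}+\frac{l'^2}{l+1}$, the coefficients are
\begin{gather}
e_2=N\rho_1,\qquad e_1=2N\rho_1+2\rho_2-2L,\qquad e_0=(2-L)N+2\rho_2-2L,\nonumber\\
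e_{-1}=-8ll'-2(L-2)N,\qquad e_{-2}=\tfrac14L\,e_{-1}.
\end{gather}

On $2M<r\le1/\mu$, the left side of (\ref{rest}) is $O(Mr^{L-2}/f)$. The weight that multiplies it is $(r-2M)^2\Phi_{\rm in}=O(f^2r^{L+1})$, with $\Phi_{\rm in}$ normalized to tend to (\ref{flat}). After division by $\gamma$, dominated convergence therefore lets us replace $\Phi_{\rm in}$ by $\Phi_{\rm fl}$.

We are left with the moments $J_n=\int\xi^{n+2}\Phi_{\rm fl}\,d\xi$. Since $\Phi_{\rm fl}$ solves the homogeneous equation, (\ref{Lxi}) gives $(n-L+1)(n+L+2)J_n=8J_{n+1}+4J_{n+2}$. Taking $n=L-2$, $L-1$ and $L$ yields
\begin{equation}
LJ_{L-2}+4J_{L-1}=-2J_L,\qquad J_{L+1}=-2J_L,\qquad J_{L+2}=\tfrac12(L+9)J_L .
\end{equation}
The integral of the sum in (\ref{rest}) is thus $\mathcal T_{ll'}J_L$, where
\begin{align}
\mathcal T_{ll'}&=\tfrac12(L+9)e_2-2e_1+e_0-\tfrac12e_{-1}=\tfrac12(L+1)N\rho_1-2\rho_2+2L+4ll'\nonumber\\
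&=3ll'+\frac{l(l-1)(l-2)}{2(l'+1)}+\frac{l'(l'-1)(l'-2)}{2(l+1)}.\label{T}
\end{align}

The Laplace transform $\int_0^\infty z^{b-1}e^{-\varsigma z}{}_1F_1(a;b;cz)\,dz=\Gamma(b)\,\varsigma^{a-b}(\varsigma-c)^{-a}$ gives $J_L=(-1)^{L+3}(2L+1)!/4^{L+1}$. We take $B$ from (\ref{flatin}). The cross term then radiates the field
\begin{equation}
-4g\,(L-2)!\,M\mu^2\,\big[\mathcal T_{ll'}+o(1)\big]\,\tau^{L-2}(\bar\eth\tau)^2\,e^{-2i\mu u}.\label{small}
\end{equation}

By (\ref{T}), $\mathcal T_{ll'}$ is positive whenever $l+l'\ge2$, except for the pair $\{l,l'\}=\{0,2\}$. For example, $\mathcal T_{11}=3$. If $2\le L\le2l_{\max}$, we may choose $l+l'=L$ with $|l-l'|\le1$. For this pair the coupling is nonzero at small $M\mu$. By analyticity, it can vanish only on a discrete set of values of $M\mu$. By rotational covariance, the conclusion holds for every $m$.

\subsection{Dependence on the initial data}

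The data enter the tail only through the numbers $I_j$ of (\ref{I}). For real data these can take arbitrary complex values, because the real and imaginary parts of $y^H$ are linearly independent.

Consider the term of (\ref{main2}) that comes from $n=1$ in both series and carries the factor $e^{-2i\mu u}$. Its coefficient is the quadratic form $\mathcal Q=\sum\Cc^+_{ij}A_iA_j$, and no other term has the same phase. Multiplying $u^{5/3}Z$ by the conjugate of that phase factor and averaging over $u$ gives $\mathcal Q$. Hence $\limsup u^{5/3}|Z|\ge|\mathcal Q|$. Together with (\ref{small}), this proves the following.

\begin{theorem}\label{th3}
Let $l_{\max}\ge1$. For all sufficiently small $M\mu>0$, and for all $M\mu>0$ outside a discrete set, there is an open and dense set of scalar data with $l_j\le l_{\max}$ for which
\begin{equation}
0<\limsup_{u\to\infty}u^{5/3}|Z_{Lm}(u)|<\infty
\end{equation}
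for every $m$ and every $2\le L\le2l_{\max}$.
\end{theorem}

Multipoles with $L>2l_{\max}$ have no source. The exponent $5/3$ is therefore generically attained in every multipole that the scalar field can excite.

The pure dipole, which is the main example of \cite{NDM}, allows a sharper statement at a finite radius. Only $L=2$ is excited. The coefficient of the oscillating term in (\ref{finite}) is a radial function times $(\bar\eth\sum A_jY_j)^2$. The radial function solves (\ref{teuk}) at frequency $2\mu$, with a source proportional to $r[(D\chi_1)^2-\chi_1^2/r^2]$.

This source cannot vanish identically, because $r^{\pm1}$ does not solve (\ref{ingo}). The radial function is thus analytic and not identically zero. So for {\it every} $M\mu>0$, and for all dipole data with some $I_j\neq0$, the quadrupole signal obeys
\begin{equation}
0<\limsup_{t\to\infty}t^{5/3}\,\|\Phi(t,r_0,\cdot)\|_{L^2(S^2)}<\infty
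\end{equation}
at all radii outside a discrete set.

\section{Discussion}\label{sec:disc}

We have obtained the late-time law for the gravitational wave produced by the accretion of a massive scalar field. At null infinity the wave is quadratic in the field that crosses the horizon. The outgoing and the weakly bound matter contribute to $\Psi_4$ only at order $u^{-2+\epsilon}$ through their slowly varying stress. An observer at a finite radius sees in addition the tidal field of the remaining cloud, which is the last term of (\ref{finite}).

The result supports the conjecture of \cite{NDM} that the tail identifies the matter that produced it. The exponent does not depend on the multipole, in contrast with the vacuum tail. The first term of the series has the instantaneous frequency
\begin{equation}
2\mu-\mu\,(2\pi M/u)^{2/3},
\end{equation}
so the signal contains both the mass of the field and the mass of the hole. The width and position of the initial pulse enter only through the complex numbers $I_j$. This agrees with the observation in \cite{NDM} that the width changes the amplitude of the tail and leaves its decay unchanged.

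Neither of the fitted exponents, $-2.5$ \cite{NDM} and $-1.5$ \cite{DH}, is asymptotic. The stationary phase that produces (\ref{tail}) requires at least $\mu u\gg(M\mu)^{-2}$. When $|\sigma_l|$ is close to one, long-lived quasi-bound states should delay the final regime much further. We expect that those fits describe earlier stages of the signal, which we have not analyzed.

Our results hold at leading order in the scalar amplitude, for finitely many scalar multipoles, and around a nonrotating hole. The constants are not uniform in $l_{\max}$, and \cite{SV} shows that the full sum over multipoles is delicate even for the scalar field. We have not decided whether the exceptional set of masses in Theorem \ref{th3} is empty. The theorems concern $\Psi_4$. The strain is its second time integral, and also contains a slowly varying memory part, which our remainder does not determine. For a rotating hole, superradiant modes would have to be separated before a tail of this kind could be sought.

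\end{document}
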